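\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\logep}{\left|\log\e\right|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bbm}{\mathbf{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tD}{\widetilde D}

\numberwithin{equation}{section}
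\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Flux flow]{Flux flow and the hydrodynamic limit of the Gorkov-Eliashberg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We study the time-dependent Ginzburg-Landau equations with gauge field in a large periodic sample, with no upper bound on the number of vortices. When the two relaxation constants are equal, we prove that the flux-flow resistivity is $B/H(B)$, where $H(B)$ is the thermodynamic field. This holds for every value of the Ginzburg-Landau parameter and every induction $B$, and requires no knowledge of the vortex lattice. For a large Ginzburg-Landau parameter we prove that the magnetic field follows a nonlinear diffusion equation, with an explicit error that is uniform in the size of the sample. The main tool is a lower bound for the energy on tilted planes in space-time.
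\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T_L=(\R/L\Z)^2$, and let $(u,A,\Phi)$ satisfy the Gorkov-Eliashberg equations
\begin{equation}\label{ge}
\begin{split}
\p_\Phi u&=\nabla_A^2u+\frac1{\e^2}u(1-|u|^2),\\
\sigma E&=\nabla^\perp h+j-I
\end{split}
\end{equation}
on $[0,\infty)\times\T_L$, where $\p_\Phi=\p_t+i\Phi$, $\nabla_A=\nabla-iA$ and $X^\perp=(-X_2,X_1)$. Lengths are measured in penetration depths, $1/\e$ is the Ginzburg-Landau parameter, $\sigma>0$ is the normal conductivity, and $I$ is an applied current. The fields are periodic up to a change of gauge. That is, $u$ is a section of a Hermitian line bundle, whose degree $n$ is the number of vortices counted with sign. For $\sigma=1$ and $I=0$ this is system (1.4) of Kurzke-Spirn \cite{KS}.

The following gauge-invariant quantities are used throughout:
\begin{align*}
\text{magnetic field}\quad& h=\curl A\\
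\text{electric field}\quad& E=\p_tA+\nabla\Phi\\
\text{supercurrent}\quad& j=(iu,\nabla_Au)\\
\text{vorticity}\quad& \mu=\curl j+h\\
\text{vortex flux}\quad& J=E^\perp\\
\text{energy density}\quad& e=\tfrac12|\nabla_Au|^2+\tfrac12h^2+V,\qquad V=\tfrac1{4\e^2}(1-|u|^2)^2.
\end{align*}
Here $(a,b)=\operatorname{Re}(\bar ab)$, and the sign of $E$ is opposite to the physical one. We write $\av g$ for the mean of $g$ over $\T_L$. The mean field $\av h=2\pi n/L^2$ is conserved, and
\begin{equation}\label{dissipation}
\frac d{dt}\av e=-\av{|\p_\Phi u|^2+\sigma|E|^2}-\av{I\cdot E}.
\end{equation}
A \emph{configuration} is a smooth pair $(u,A)$ with $|u|\le1$. All solutions are smooth and satisfy $|u|\le1$, a bound which the maximum principle preserves. Global existence is classical; see for instance \cite{Du,TW}.

\subsection{Flux flow and vortex liquids}

A magnetic field enters a type II superconductor in the form of vortices, each carrying flux $2\pi$. A current pushes the vortices sideways, and their motion induces an electric field, so the sample has a resistance. This is called \emph{flux flow}. On large scales it is modeled by
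\begin{equation}\label{fluxdiffusion}
\p_tB=\dv\big(\rho(B)\,(\nabla H(B)+I^\perp)\big),
\end{equation}
where $B$ is the local average of $h$, $H(B)$ is the thermodynamic field, and $\rho(B)$ is the flux-flow resistivity. Bardeen-Stephen \cite{BS} proposed $\rho=B/(\sigma H_{c_2})$, with $H_{c_2}=\e^{-2}$ the upper critical field. Formal computations of $\rho$ from \eqref{ge} go back to Schmid \cite{Schmid}; see also \cite{TH,HT,GK}. They assume either an isolated vortex or a perfect lattice in rigid motion.

The rigorous theory concerns the limit $\e\to0$. For bounded $n$ the motion law of the vortices is due to Lin \cite{Lin} and Jerrard-Soner \cite{JS} without gauge field, and to Spirn \cite{Spirn} and Sandier-Serfaty \cite{SSgamma} for \eqref{ge}. Applied currents were treated by Tice \cite{Tice} and Serfaty-Tice \cite{ST}. Mean field equations for many vortices were derived formally by E \cite{E} and Chapman-Rubinstein-Schatzman \cite{CRS}.

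Kurzke-Spirn \cite{KS} gave the first proof of such a limit, without gauge field and for $n\le(\log\log\logep)^{1/4}$. They singled out the hydrodynamic limit of \eqref{ge} as the more physical problem, and they stressed the value of estimates that do not require $\e\to0$. Serfaty \cite{S} introduced a modulated energy and reached $n=O(\logep)$; an appendix of that paper explains how to include the gauge field. Duerinckx-Serfaty \cite{DS} reached $n\ll\logep\log\logep$ without gauge field. For particle systems, a hydrodynamic limit with a local limit equation has recently been studied by McSwiggen-Serfaty \cite{MS}.

In the results just quoted on Ginzburg-Landau equations, the number of vortices is at most roughly $\logep$. In a real sample $\e$ is a material constant, while $n$ is proportional to the area. The present paper treats this regime. As far as we know, it contains the first derivation of the transport law in \eqref{fluxdiffusion} from \eqref{ge}.

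\subsection{Results}

Let $Q_R=[0,R]^2$. We define the \emph{pressure} and the \emph{bulk energy} by
\begin{equation}\label{pressure}
\begin{gathered}
p_R(H)=\sup_{(u,A)}\frac1{R^2}\int_{Q_R}(Hh-e),\qquad p(H)=\lim_{R\to\infty}p_R(H),\\
f(B)=\sup_H\,\big(HB-p(H)\big).
\end{gathered}
\end{equation}
The first supremum is over configurations on $Q_R$, with no boundary condition. Section~\ref{sec:bulk} shows that $f(B)$ is the least energy per unit area of a large sample with mean field $B$, and that $\p f(B)\subset(0,\infty)$ for $B>0$.

Our first theorem computes the resistivity. The parameter $\e$ is fixed and arbitrary.

\begin{theorem}\label{thm:ohm}
Fix $\e,\sigma,B>0$ and $H\in\p f(B)$. Consider a sequence of solutions of \eqref{ge}, on tori of arbitrary sizes and with constant currents $I\ne0$, such that
\begin{equation}\label{groundstate}
I\to0,\qquad\av h\to B,\qquad\av{e(0)}\to f(B).
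\end{equation}
Let $\overline E_s$ be the mean of $E$ over $[0,s|I|^{-2}]\times\T_L$.
\begin{enumerate}
\item[(i)] If $\sigma=1$, then for every $s>0$
\begin{equation}\label{ohm}
-\overline E_s=\frac BH\,I+o(|I|).
\end{equation}
Moreover the motion is rigid, with velocity $v=-I^\perp/H$: the mean of $|\p_\Phi u+v\cdot\nabla_Au|^2+|J-hv|^2$ over the same set is $o(|I|^2)$.
\item[(ii)] For any $\sigma$ and $0<s\le1$, every limit point $\rho$ of $-\overline E_s\cdot I/|I|^2$ satisfies
\[
\frac B{\max\{1,\sigma\}H}-C\sqrt s\le\rho\le\frac B{\min\{1,\sigma\}H}+C\sqrt s,
\]
with $C$ independent of $s$.
\end{enumerate}
\end{theorem}

Data satisfying \eqref{groundstate} exist for every $B>0$, by Lemma~\ref{lem:data}. Hence \eqref{ohm} also shows that $H$ is unique, and we write $H(B)=f'(B)$. During the time $s|I|^{-2}$ the vortices travel a distance of order $1/|I|$, which is many times their spacing.

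For $\e\ge\sqrt2$ the Bogomolny identity gives $\av e\ge H_c\av h$ with $H_c=1/(\sqrt2\,\e)$. Together with Lemmas~\ref{lem:pressure} and~\ref{lem:data} it yields $H(B)=H_c$ for $0<B\le H_c$. At $\e=\sqrt2$ we have $H_c=H_{c_2}$, so \eqref{ohm} is then exactly the Bardeen-Stephen formula.

The same coefficient governs the response to a gradient of the field. We write $\T=\T_1$.

\begin{theorem}\label{thm:fick}
Fix $\e>0$ and $\sigma=1$, and let $H>0$ and $\bI$ be smooth on $\T$. Consider solutions with $L\to\infty$ and $I=L^{-1}\bI(x/L)$ such that, at time $t=0$,
\[
\av{e-H(x/L)h+p(H(x/L))}\to0,\qquad h(0,L\,\cdot)\rightharpoonup B_0\ \text{ in }L^2(\T).
\]
Then $B_0\in\p p(H)$ almost everywhere. For every smooth vector field $X$ on $\T$ there is a $C$ such that, for $0<s\le1$,
\[
\limsup_{L\to\infty}\left|\frac1s\int_0^s\!\int_\T X\cdot LJ(L^2s',Ly)\,dy\,ds'+\int_\T X\cdot\frac{B_0}H(\nabla H+\bI^\perp)\right|\le C\sqrt s .
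\]
\end{theorem}

Since $\p_th+\dv J=0$, Theorem~\ref{thm:fick} says that every macroscopic limit of $h$ satisfies \eqref{fluxdiffusion}, with $\rho=B/H$, to first order in time.

To follow \eqref{fluxdiffusion} over macroscopic time intervals we take $\e$ small, and we allow any $\sigma>0$. Set
\[
\Lambda=\tfrac12\logep,\qquad b=\frac{2\pi n}{L^2},\qquad\nu=\frac b{b+\Lambda}.
\]
Thus $\Lambda$ is the lower critical field to leading order, and $b$ is the mean field. The expected laws are $H=\Lambda+B$ and $\rho=B/(\Lambda+\sigma B)$. In the variables
\[
s=\frac{\nu t}{L^2},\qquad y=\frac xL,\qquad B=b\,\beta(s,y),\qquad I=\frac bL\,\bI(s,y),
\]
equation \eqref{fluxdiffusion} becomes
\begin{equation}\label{MFE}
\p_s\beta+\dv(\beta\bv)=0,\qquad\bv=-\frac{\nabla\beta+\bI^\perp}{1-\nu+\sigma\nu\beta}\qquad\text{on }\T.
\end{equation}
We measure the distance between a solution of \eqref{ge} and a solution of \eqref{MFE} by the \emph{excess energy}
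\begin{equation}\label{excess}
D(s)=\av{\tfrac12|\nabla_Au|^2+V-\Lambda h+\tfrac12(h-b\beta)^2}.
\end{equation}
Our main result follows. All norms in it are taken in the variable $y\in\T$.

\begin{theorem}\label{thm:hydro}
For $\sigma,S,K>0$ there is a constant $C$ with the following property. Let $\e\le1/C$, $b\ge1$ and $\nu^2L\ge C$. Let $\beta$ be a smooth solution of \eqref{MFE} on $[0,S]\times\T$ with
\[
\beta\ge1/K,\qquad\|\beta\|_{C^3([0,S]\times\T)}+\|\bI\|_{C^2([0,S]\times\T)}\le K.
\]
Then every solution of \eqref{ge} with $n$ vortices satisfies, for $0\le s\le S$,
\begin{multline}\label{mainestimate}
\frac{|D(s)|}{b^2}+\Big\|\frac hb-\beta\Big\|_{L^2}^2+\Big\|\frac\mu b-\beta\Big\|_{H^{-1}}^2+\nu\int_0^s\Big\|\frac{LJ}{\nu b}-\beta\bv\Big\|_{L^2}^2\\
\le C\left(\frac{|D(0)|}{b^2}+\frac{\log\Lambda}\Lambda+\frac{\log\Lambda}b+\frac1{(\nu^5L)^{1/3}}\right).
\end{multline}
If $\beta(0)$ has mean one, there are initial configurations with $D(0)\le Cb$.
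\end{theorem}

There is no upper bound on $L$, $b$ or $n$. In particular one may fix $\e$ and let $n\to\infty$. For fields $b\ge\Lambda$ the error is $O(\log\logep/\logep+L^{-1/3})$.

\begin{corollary}\label{cor:limit}
Fix $\sigma>0$ and a smooth positive $\beta_0$ on $\T$ with mean one, and let $I=0$. Consider solutions of \eqref{ge} with
\[
\e\to0,\qquad b/\log\logep\to\infty,\qquad\nu^5L\to\infty,\qquad\nu\to\nu_0,
\]
and with $D(0)=o(b^2)$ relative to $\beta_0$. Then $h/b\to\beta$ in $L^\infty([0,\infty);L^2(\T))$, where
\[
\p_s\beta=\dv\Big(\frac{\beta\,\nabla\beta}{1-\nu_0+\sigma\nu_0\beta}\Big),\qquad\beta(0)=\beta_0.
\]
\end{corollary}

The limit is the porous medium equation for fields much smaller than the lower critical field, and the heat equation for much larger fields.

\subsection{Discussion}

Whether minimizers form an Abrikosov lattice plays no role in Theorems~\ref{thm:ohm} and~\ref{thm:fick}. The only input is the definition \eqref{pressure}. The special role of $\sigma=1$, at which a moving vortex carries no backflow, was noticed by Thompson-Hu \cite{TH,HT}. For a lattice assumed to move rigidly, the value $B/H$ then follows formally from the virial identity of Doria-Gubernatis-Rainer \cite{DGR}. Here the rigid motion is part of the conclusion.

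The restriction on $n$ in \cite{S,DS} comes from a Gronwall factor, the exponential of the squared vortex speed times the elapsed time. In a large sample the currents are screened. The speed is then of order $\nu/L$ and the time is of order $L^2/\nu$, so this factor stays bounded.

Several questions remain open. At fixed $\e$ we do not obtain exact convergence to \eqref{fluxdiffusion} on macroscopic time intervals for nonuniform states. We do not expect it for a type II material, since a nonuniform flow shears the vortex lattice and stores elastic energy in it. Estimate \eqref{mainestimate} bounds the size of any such effect. Theorem~\ref{thm:hydro} needs well-prepared data and a smooth positive $\beta$, so it does not cover flux fronts, boundaries, or the measure data allowed in \cite{KS}. Its constants depend on $\sigma$. Finally, we say nothing about dense vortex liquids without gauge field.

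\subsection{Method}

From now on we use the gauge $\Phi=0$. Define the energy current and the stress tensor by
\[
m=(\p_tu,\nabla_Au)-hJ,\qquad T=\nabla_Au\otimes\nabla_Au+(h^2-e)\,\id,
\]
where $(\nabla_Au\otimes\nabla_Au)_{kl}=(\nabla_{A,k}u,\nabla_{A,l}u)$. Solutions of \eqref{ge} obey three local laws:
\begin{align}
\text{flux identity}\quad&\p_th+\dv J=0\label{idflux}\\
\text{energy identity}\quad&\p_te=\dv m-|\p_tu|^2-\sigma|J|^2-I^\perp\cdot J\label{idenergy}\\
\text{momentum identity}\quad&\dv T=m-(\sigma-1)hJ-hI^\perp.\label{idmomentum}
\end{align}
The first is $\p_th=\curl E$. The second follows from $\p_t\nabla_Au=\nabla_A\p_tu-iEu$ and $h\curl E=-\dv(hJ)-E\cdot\nabla^\perp h$. For the third, the relation $[\nabla_{A,1},\nabla_{A,2}]=-ih$ gives $\dv T=(\p_tu,\nabla_Au)-h(j+\nabla^\perp h)^\perp$.

To close these identities we need the averaged relations
\begin{equation}\label{closure}
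T\approx p(H)\,\id,\qquad m\approx-HJ.
\end{equation}
For $\sigma=1$ they turn \eqref{idmomentum} into $HJ\approx-B(\nabla H+I^\perp)$, which is \eqref{fluxdiffusion}.

We obtain \eqref{closure} without locating any vortex. The restriction of $(u,A)$ to any affine plane in space-time is again a planar configuration, so it satisfies the lower bound in \eqref{pressure}. If the excess energy is small, this bound is almost attained on the planes $t=\text{const}$. Its first variation with respect to the plane must then almost vanish. Stretching the plane gives the first relation in \eqref{closure}, and tilting it in time gives the second.

Slicing in space-time also underlies the kinetic energy bounds of Jerrard \cite{Jwave} and Sandier-Serfaty \cite{SSprod} as $\e\to0$. The version used here is exact at fixed $\e$ and uniform in the volume. We combine it with a modulated energy argument in a frame that moves with the expected velocity, an idea taken from Serfaty \cite{S}.

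Section~\ref{sec:bulk} treats the bulk energy. Section~\ref{sec:local} gives lower bounds and a stress estimate for small $\e$, and is needed only for Theorem~\ref{thm:hydro} and its corollary. Section~\ref{sec:flux} proves the estimate on tilted planes and computes the evolution of the excess energy. Theorems~\ref{thm:ohm} and~\ref{thm:fick} are proved in Section~\ref{sec:fixed}, and the hydrodynamic limit in Section~\ref{sec:hydro}. We write $a\lesssim a'$ for $a\le Ca'$; the dependence of $C$ is specified in each section.

\section{The bulk energy}\label{sec:bulk}

In this section $\e$ is fixed, and constants may depend on $\e$ and $H$.

\begin{lemma}\label{lem:pressure}
As $R\to\infty$, $p_R$ converges locally uniformly to $p=\inf_Rp_R$. The function $p$ is even and convex, and
\begin{equation}\label{pbounds}
\Big(\frac{H^2}2-\frac1{4\e^2}\Big)_+\le p(H)\le\frac{H^2}2.
\end{equation}
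For $B>0$ the set $\p f(B)$ is nonempty and lies in $(0,\infty)$. Every configuration on a torus satisfies $\av e-H\av h+p(H)\ge0$ for all constants $H$.
\end{lemma}

\begin{proof}
Each $p_R$ is a supremum of affine functions, and it is even by the symmetry $(u,A)\mapsto(\bar u,-A)$. It satisfies \eqref{pbounds}: for the lower bound use $(u,h)=(1,0)$ and $(0,H)$, and for the upper bound use $Hh-e\le H^2/2$.

Tiling $Q_{R'}$ by translates of $Q_R$ gives $p_{R'}\le p_R+CH^2R/R'$. So $p_R\to\inf_Rp_R$, and the convergence is locally uniform by convexity. By \eqref{pbounds}, $\p p$ is onto and $\p p(0)=\{0\}$, which gives the claim on $\p f$. For the last claim, lift the configuration to $\R^2$, average the definition of $p_R$ over all translates of $Q_R$, and let $R\to\infty$.
\end{proof}

The next lemma provides the data for Theorems~\ref{thm:ohm} and~\ref{thm:fick}.

\begin{lemma}\label{lem:data}
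Let $H$ be smooth on $\T$. There are configurations on $\T_L$ with
\[
\av{e-H(x/L)h+p(H(x/L))}\le o(1)\qquad\text{as }L\to\infty.
\]
If $H$ is constant and $B\in\p p(H)$, one can also arrange that $\av h\to B$, and then $\av e\to f(B)$.
\end{lemma}

\begin{proof}
1. Given a number $H'$, choose a configuration on $Q_R$ with $R^{-2}\int(e-H'h)\le-p(H')+1/R$. Since $e\le2(e-H'h)+2H'^2$, it has $\int e\lesssim R^2$. Multiply $u$ by a cutoff that vanishes within distance $1$ of $\p Q_R$ and equals one beyond distance $2$. Multiply $h$ by a compactly supported cutoff that equals one beyond distance $1$. The new field agrees with the old one on a square containing the support of the new $u$, so after a change of gauge we again have a configuration.

The changes take place on a set of area $O(R)$. By Cauchy-Schwarz they raise $\int(e-H'h)$ by $O(R^{3/2})$. We obtain a \emph{block}, in which $u$ and $h$ have compact support and
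\begin{equation}\label{block}
R^{-2}\int_{Q_R}(e-H'h)\le-p(H')+CR^{-1/2}.
\end{equation}

2. Place $(\lfloor L/R\rfloor-1)^2$ blocks in $\T_L$, taking for $H'$ the value of $H(x/L)$ at the center of each. On the remaining set, of area $O(RL)$, put $u=0$ and let $h$ be a bounded bump that makes the total flux a multiple of $2\pi$. Then $h$ is the curvature of a connection on a line bundle. Each block is simply connected, so its $u$ can be transferred to this bundle by a change of gauge. Let $L\to\infty$, then $R\to\infty$, and take a diagonal sequence.

3. Let $H$ be constant and $\tau>0$, and let $B_\pm$ be the mean fields of blocks for $H\pm\tau$. By \eqref{block} and the definition of $p_R(H)$,
\[
\pm\tau B_\pm\ge p(H\pm\tau)-p_R(H)-CR^{-1/2}\ge\pm\tau B-o(1)\qquad\text{as }R\to\infty.
\]
Using the two blocks in suitable proportions gives $\av h=B+o(1)$ and $\av e-H\av h+p(H)\le C\tau+o(1)$. Let $\tau\to0$ last, and use Lemma~\ref{lem:pressure}.
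\end{proof}

For small $\e$ we will replace $p$ by an explicit approximation. The following notion covers both cases.

\begin{definition}
A pair of numbers $(H,P)$ is \emph{$(R,\eta,\omega)$-admissible} if every configuration on $Q_R$ satisfies
\[
\frac1{R^2}\int_{Q_R}(e-Hh+P)\ge-\frac\eta{R^2}\int_{Q_R}e-\omega.
\]
\end{definition}

Thus $(H,p(H))$ is $(R,0,\omega_R)$-admissible, where $\omega_R\to0$ as $R\to\infty$, uniformly for bounded $H$.

\section{Localization results}\label{sec:local}

In this section $\e$ is small, and constants are universal unless stated otherwise. Put
\[
\delta=\frac{\log\Lambda}\Lambda,\qquad e^0=\tfrac12|\nabla_Au|^2+V,\qquad T^0=\nabla_Au\otimes\nabla_Au-\tfrac12|\nabla_Au|^2\,\id,
\]
so that
\begin{equation}\label{Tsplit}
T=T^0+(\tfrac12h^2-V)\,\id .
\end{equation}
For a configuration on the unit square $Q=Q_1$ let $\cE=1+\int_Qe$. We use the vortex ball construction and the Jacobian estimate in the following form.

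\begin{proposition}[Sandier-Serfaty, Theorems 4.1 and 6.1 of \cite{SSbook}]\label{prop:balls}
Suppose $\e$ is small, $\cE\le\e^{-1/2}$ and $C\e^{1/4}<r<1$. Then there are finitely many disjoint closed discs, with union $\cB$, centers $x_i$ and total radius $r$, and there are integers $d_i$, such that $d=\sum|d_i|\lesssim\cE/\logep$ and
\begin{gather*}
\int_{Q\cap\cB}\Big(e^0+\frac{r^2}2h^2\Big)\ge\pi d\Big(\log\frac r{d\e}-C\Big),\\
\Big|\int_Q\chi\mu-2\pi\sum_id_i\chi(x_i)\Big|\lesssim r\,\cE\,\|\nabla\chi\|_{L^\infty}
\end{gather*}
for every Lipschitz $\chi$ that vanishes outside the interior of $Q$.
\end{proposition}

From now on $\chi(x)=\min\{1,\dist(x,\R^2\setminus Q)/\delta\}$. Its integral $\bar\chi$ lies in $[1-4\delta,1]$. The next lemma makes no assumption on the energy.

\begin{lemma}\label{lem:cell}
There is a constant $C_1$ such that, for every configuration on $Q$,
\begin{equation}\label{Rdef}
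\cR:=\int_Qe^0-\Lambda\int_Q\chi\mu+C_1\delta\cE\ \ge\ \frac12\int_QV.
\end{equation}
Moreover, for every constant matrix $M$ with $|M|\le1$ and every bounded function $B$,
\begin{equation}\label{cellstress}
\Big|\int_Q\chi\,M:T^0\Big|\lesssim\cR+\int_Q(h-B)^2+\delta\Big(\cE+\|B\|_{L^\infty}^2+\int_Q|\dv T|\Big).
\end{equation}
\end{lemma}

\begin{proof}
1. Let $r=\Lambda^{-4}$. We claim that there is a union $\cB$ of discs, of total radius at most $r$, with
\begin{equation}\label{onballs}
\Lambda\int_Q\chi\mu\le\frac12\int_{Q\cap\cB}\big(|\nabla_Au|^2+V\big)+C_1\delta\cE.
\end{equation}
If $\cE>\Lambda^6$, take $\cB=\varnothing$. Since $\int\chi\mu=\int(\chi h-\nabla^\perp\chi\cdot j)$ and $|j|\le|\nabla_Au|$, the left side is at most $C\Lambda\delta^{-1/2}\cE^{1/2}\lesssim\delta\cE$.

If $\cE\le\Lambda^6$, apply Proposition~\ref{prop:balls} with $\sqrt2\,\e$ in place of $\e$, which replaces $V$ by $V/2$. We have $d\lesssim\cE/\Lambda\le\Lambda^5$, and therefore
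\[
\Lambda\int_Q\chi\mu\le\pi d\logep+C\Lambda r\delta^{-1}\cE,\qquad
\pi d\logep\le\frac12\int_{Q\cap\cB}\big(|\nabla_Au|^2+V\big)+Cd\log\Lambda+r^2\cE.
\]
All the error terms are $O(\delta\cE)$, which proves \eqref{onballs}. It follows that
\begin{equation}\label{offballs}
\cR\ge\frac12\int_{Q\setminus\cB}|\nabla_Au|^2+\frac12\int_QV.
\end{equation}

2. The stress inside the discs is handled by a test field adapted to them; compare \cite{SSvort,S}. Let $\Pi_k$ be the projection of $\cB$ on the $k$th axis, so that $|\Pi_k|\le2r$. Define
\[
W(x)=M\big(\phi_1(x_1),\phi_2(x_2)\big),\qquad\phi_k(x_k)=|\Pi_k\cap(-\infty,x_k]|.
\]
Then $|W|\lesssim r$, $|\nabla W|\lesssim1$, and $\nabla W=M$ almost everywhere on $\cB$. In $Q$, the gradient $\nabla W$ vanishes outside a set of area $4r$. By \eqref{Tsplit},
\[
M:T^0=(M-\nabla W):T^0+\nabla W:T-(\tfrac12h^2-V)\dv W.
\]
Multiply by $\chi$ and integrate. The first term and the term with $V$ are $O(\cR)$ by \eqref{offballs}. After an integration by parts, the second term is at most $Cr(\int_Q|\dv T|+\cE/\delta)$. The term with $h^2$ is at most $C\int_Q(h-B)^2+Cr\|B\|_{L^\infty}^2$. Since $r\le\delta^2$, this gives \eqref{cellstress}.
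\end{proof}

Averaging over the position of the unit square gives estimates that are uniform in the volume. Set
\[
e_\star=b(b+\Lambda)=b^2/\nu.
\]

\begin{proposition}\label{prop:global}
Let $b\ge1$.
\begin{enumerate}
\item[(i)] For $R\ge4$ and $B\in\R$, the pair $(\Lambda+B,B^2/2)$ is $(R,\eta,\eta e_\star)$-admissible with $\eta=C(\delta+(\nu R)^{-1/2})$.
\item[(ii)] Consider a configuration on $\T_L$, $L\ge1$, with $\av h=b$. Let $B$ be a function with $|B|\le Kb$, and let $D=\av{e^0-\Lambda h+\frac12(h-B)^2}$. There is a constant $C_0$ such that $\tD=D+C_0\delta e_\star$ satisfies
\begin{equation}\label{coercive}
\delta e_\star+\av{(h-B)^2}+\av V\lesssim\tD,\qquad\av e\lesssim e_\star+\tD.
\end{equation}
For every matrix field $M$ with $\|M\|_{W^{1,\infty}(\T)}\le1$,
\begin{equation}\label{stress}
\big|\av{M(x/L):T^0}\big|\lesssim\tD+\frac{e_\star}L+\delta\av{|\dv T|}.
\end{equation}
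\end{enumerate}
The constants in \textup{(ii)} depend only on $K$.
\end{proposition}

\begin{proof}
1. Let $\psi(x)=\int_{Q_{R-1}}\chi(x-x_0)\,dx_0$. This function vanishes on $\p Q_R$, equals $\bar\chi$ beyond distance $1$ from $\p Q_R$, and has $|\nabla\psi|\le4$. Integrating $\cR\ge0$ over the squares $x_0+Q\subset Q_R$ gives
\[
\Lambda\int\psi\mu\le\int_{Q_R}e^0+C_1\delta\int_{Q_R}(1+e).
\]
The integral $\int\psi\mu=\int(\psi h-\nabla^\perp\psi\cdot j)$ differs from $\bar\chi\int h$ by at most $C(R\int e)^{1/2}$. Divide by $\bar\chi R^2$ and write $\bar e=R^{-2}\int e$. Then
\[
R^{-2}\int_{Q_R}(e^0-\Lambda h)\ge-C\delta(1+\bar e)-C\Lambda(\bar e/R)^{1/2}.
\]
Now use $1\le e_\star$, $\nu\Lambda^2\le e_\star$, and $e-(\Lambda+B)h+B^2/2\ge e^0-\Lambda h$. This proves (i).

2. We have $\av e=D+\Lambda b+\av{Bh-B^2/2}$ and $Bh\le e/2+B^2$. Hence $\av e\le2D+Ce_\star$. Let $\overline\cR$ be the mean of $\cR$ over all translates of $Q$. Since $\av\mu=b$,
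\begin{align*}
\overline\cR+\tfrac12\av{(h-B)^2}&=D+(1-\bar\chi)\Lambda b+C_1\delta(1+\av e)\\
&\le(1+2C_1\delta)(D+C'\delta e_\star)
\end{align*}
for some $C'$. The left side is nonnegative, and $\overline\cR\ge\frac12\av V$. So \eqref{coercive} and $\overline\cR\lesssim\tD$ hold with $C_0=C'+1$.

3. Apply \eqref{cellstress} on $x_0+Q$ with the matrix $M(x_0/L)$, and average over $x_0$. The mean of the integrals on the left is $\av{M(x/L):T^0}+O((\delta+L^{-1})\av e)$. Together with Step 2 this gives \eqref{stress}.
\end{proof}

\section{Quantitative bounds on the energy current}\label{sec:flux}

Fix a length $\ell>0$ and a speed $k>0$, and introduce the macroscopic variables
\[
s=kt/\ell,\qquad y=x/\ell.
\]
All Lipschitz norms in this section refer to $(s,y)$, and all coefficients are functions on $[0,S]\times\T_L$.

For a space-time vector $Z=Z^0\p_t+Z'\cdot\nabla$ write $\nabla_Zu=Z^0\p_tu+Z'\cdot\nabla_Au$. Let $F$ be the curvature form in space-time, so that $F(\p_1,\p_2)=h$ and $F(\p_t,\p_i)=E_i$. Given two vectors $Z_1,Z_2$ and numbers $H,P$, define
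\[
G=\tfrac12|\nabla_{Z_1}u|^2+\tfrac12|\nabla_{Z_2}u|^2+V+\tfrac12F(Z_1,Z_2)^2-HF(Z_1,Z_2)+P.
\]
For $Z_i=\p_i$ this is $G_0=e-Hh+P$. The following theorem does not use the equation.

\begin{theorem}\label{thm:slices}
Let $Z_i=k^{-1}a_i\p_t+c_i\cdot\nabla$ and $\varphi\ge0$, where $a_i$, $c_i$ and $\varphi$ are bounded by $K$ in $W^{1,\infty}$. Let $\|H\|_{W^{1,\infty}}^2+\|P\|_{W^{1,\infty}}\le\cM$, and suppose that $(H,P)$ is $(R,\eta,\omega)$-admissible at every point.

There is a constant $C=C(K,S)$ such that, if $R/\ell\le1/C$, then every smooth time-dependent configuration satisfies
\begin{equation}\label{slices}
\int_0^{s_1}\av{\varphi G}ds\ge-C\Big(\eta+\frac R\ell\Big)\int_0^{s_1}\av g ds-C\Big(\omega+\frac{\cM R}\ell\Big)
\end{equation}
for all $s_1\le S$. Here $g=e+k^{-2}(|\p_tu|^2+|J|^2)$.
\end{theorem}

\begin{proof}
1. For a point $\xi=(s,y)$ and $z\in Q_R$ set
\[
\Psi_z(\xi)=\xi+\ell^{-1}\sum_{i=1}^2z_i\,(a_i,c_i)(\xi).
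\]
Let $\tau=2KR/\ell$, and let $\Sigma$ be the slab $\{\tau\le s\le s_1-\tau\}$, which may be empty. Then $\Psi_z(\Sigma)\subset\{0\le s\le s_1\}$. Write $G_\xi$ for the density $G$ with $a_i,c_i,H,P$ frozen at $\xi$.

For fixed $\xi\in\Sigma$ the map $z\mapsto\Psi_z(\xi)$ is affine. In the variables $(t,x)$ it sends $\p_{z_i}$ to $Z_i(\xi)$. Pulling back $(u,A)$ by this map gives a configuration on $Q_R$; the map need not be injective. The covariant derivatives of this configuration are $\nabla_{Z_i(\xi)}u$, its magnetic field is $F(Z_1(\xi),Z_2(\xi))$, and its energy density is at most $Cg$. Admissibility gives
\begin{equation}\label{oneslice}
\frac1{R^2}\int_{Q_R}G_\xi(\Psi_z(\xi))\,dz\ge-\frac{C\eta}{R^2}\int_{Q_R}g(\Psi_z(\xi))\,dz-\omega.
\end{equation}

2. Now fix $z$. The map $\Psi_z$ differs from the identity by $O(R/\ell)$ in $W^{1,\infty}$. So it is bi-Lipschitz on $\Sigma$, with Jacobian $1+O(R/\ell)$. By the contraction principle its image contains $\{2\tau\le s\le s_1-2\tau\}$. At the point $\Psi_z(\xi)$ we have
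\[
|G|\le C(g+\cM),\qquad|\varphi(\xi)G_\xi-\varphi G|\le C(R/\ell)(g+\cM).
\]
Normalize the spatial measure to have mass one. A change of variables gives
\[
\int_\Sigma\varphi(\xi)G_\xi(\Psi_z(\xi))\,d\xi\le\int_{\Psi_z(\Sigma)}\varphi G+C\frac R\ell\int_0^{s_1}(\av g+\cM)\,ds.
\]
Also $G\ge P-H^2/2\ge-\cM$ everywhere, and the part of $\{0\le s\le s_1\}$ outside $\Psi_z(\Sigma)$ has measure at most $4\tau$. Hence
\[
\int_{\Psi_z(\Sigma)}\varphi G\le\int_0^{s_1}\av{\varphi G}ds+C\cM R/\ell.
\]
Multiply \eqref{oneslice} by $\varphi(\xi)$, integrate over $\Sigma$, and use these two bounds for each $z$. The same change of variables controls the term with $\eta$.
\end{proof}

For time-independent $H$, $P$ and $(u,A)$, with $Z_i=\p_i$ and $\varphi=1$, the theorem reduces to
\begin{equation}\label{static}
\av{G_0}\ge-C(\eta+R/\ell)\av e-C(\omega+\cM R/\ell).
\end{equation}

Next we pass to a frame that moves with a velocity field $v=k\bv$. Define
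\begin{gather*}
\dot u=\p_tu+v\cdot\nabla_Au,\qquad\hat J=J-hv,\qquad\hat m=(\dot u,\nabla_Au)-h\hat J,\\
Y=k^{-2}\av{|\dot u|^2+\sigma|\hat J|^2}.
\end{gather*}
Take $Z_i=\p_i+k^{-1}a_i(\p_t+v\cdot\nabla)$ and write $a=(a_1,a_2)$. We have $F(\p_t+v\cdot\nabla,\p_i)=(E+hv^\perp)_i$ and $(E+hv^\perp)^\perp=\hat J$. Therefore $F(Z_1,Z_2)=h-k^{-1}a\cdot\hat J$, and
\begin{equation}\label{tilt}
G=G_0+k^{-1}a\cdot(\hat m+H\hat J)+\tfrac12k^{-2}\big(|a|^2|\dot u|^2+(a\cdot\hat J)^2\big).
\end{equation}

\begin{corollary}\label{cor:current}
Let $H,P$ be as in Theorem~\ref{thm:slices}, let $\|\bv\|_{W^{1,\infty}}\le K$, and put $D=\av{G_0}$. There is a constant $C=C(\sigma,K,S)$ such that, if $\eta+R/\ell\le1/C$, then
\begin{multline*}
\int_0^{s_1}k^{-1}\av{\bv\cdot(\hat m+H\hat J)}ds\le\frac14\int_0^{s_1}Y\,ds+C\int_0^{s_1}D_+\,ds\\
+C\Big(\eta+\frac R\ell\Big)\int_0^{s_1}\av e ds+C\Big(\omega+\frac{\cM R}\ell\Big).
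\end{multline*}
\end{corollary}

\begin{proof}
Use \eqref{slices} and \eqref{tilt} with $\varphi=1$ and $a=-\theta\bv$, and divide by $\theta$. The last term of \eqref{tilt} contributes at most $C\theta\int Y$. Fix $\theta\in(0,1)$ so that this is at most $\frac18\int Y$. Since $\av g\lesssim\av e+Y$, the error in \eqref{slices} contributes at most another $\frac18\int Y$ when $\eta+R/\ell$ is small, plus the terms listed.
\end{proof}

The quantity estimated in Corollary~\ref{cor:current} is the one that appears in the evolution of the excess energy.

\begin{lemma}\label{lem:evolution}
Let $H,B,P,v$ be smooth, with $\nabla P=B\nabla H$, $\p_tP=B\p_tH$ and
\begin{equation}\label{darcy}
\zeta v=-(\nabla H+I^\perp),\qquad\zeta=H+(\sigma-1)B.
\end{equation}
Then, along any solution of \eqref{ge}, $D=\av{G_0}$ satisfies
\begin{multline}\label{evolution}
\frac{dD}{dt}=-k^2Y+\av{v\cdot(\hat m+H\hat J)}-(\sigma-1)\av{(h-B)\,v\cdot\hat J}\\
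-\av{(T-P\,\id):\nabla v}-\av{(h-B)(\p_t+v\cdot\nabla)H}.
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{idflux} and \eqref{idenergy},
\begin{equation}\label{firststep}
\frac{dD}{dt}=-\av{|\p_tu|^2+\sigma|J|^2+(\nabla H+I^\perp)\cdot J+(h-B)\p_tH}.
\end{equation}
Put $m_\sigma=m-(\sigma-1)hJ$ and $\hat m_\sigma=\hat m-(\sigma-1)h\hat J$. Taking differences of squares,
\[
|\dot u|^2+\sigma|\hat J|^2-|\p_tu|^2-\sigma|J|^2=v\cdot(\hat m_\sigma+m_\sigma).
\]
By \eqref{darcy}, $-(\nabla H+I^\perp)\cdot J=\zeta v\cdot\hat J+\zeta h|v|^2$. So
\[
\frac{dD}{dt}=-k^2Y+\av{v\cdot(\hat m_\sigma+\zeta\hat J)}+\av{v\cdot m_\sigma+\zeta h|v|^2}-\av{(h-B)\p_tH}.
\]
Here $\hat m_\sigma+\zeta\hat J=\hat m+H\hat J-(\sigma-1)(h-B)\hat J$. By \eqref{idmomentum}, $m_\sigma=\dv T+hI^\perp$, so \eqref{darcy} gives
\[
\av{v\cdot m_\sigma+\zeta h|v|^2}=-\av{T:\nabla v}-\av{h\,v\cdot\nabla H}.
\]
Finally, $\av{Bv\cdot\nabla H}=\av{v\cdot\nabla P}=-\av{P\dv v}$.
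\end{proof}

\section{Proof of Theorems~\ref{thm:ohm} and~\ref{thm:fick}}\label{sec:fixed}

In this section $\e$ and $\sigma$ are fixed, $P=p(H)$, and $k=1/\ell$, so that $s=t/\ell^2$. We apply Section~\ref{sec:flux} with $\eta=0$ and $\omega=\omega_R$, letting first $\ell\to\infty$ and then $R\to\infty$. The term $o(1)$ denotes a quantity that tends to zero along the sequence. Constants may depend on $\e$, $\sigma$ and the stated bounds on $H$, $\bI$ and the test fields. We will use the inequality
\begin{equation}\label{ebound}
\av e\le2D+2\av{H^2},
\end{equation}
which follows from $p\ge0$ and $Hh\le e/2+H^2$.

\subsection{Rigid motion}

\begin{proof}[Proof of Theorem~\ref{thm:ohm}\,\textup{(i)}]
Take $\ell=1/|I|$ and $v=-I^\perp/H$. By Lemma~\ref{lem:pressure} we have $D\ge0$, and $D(0)\to f(B)-HB+p(H)=0$. Since $\sigma=1$ and $H$ and $v$ are constant, \eqref{evolution} reduces to
\[
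\frac{dD}{ds}=-Y+k^{-1}\av{\bv\cdot(\hat m+H\hat J)}.
\]
Fix $S>0$. Corollary~\ref{cor:current} and \eqref{ebound} give, for $s\le S$,
\[
D(s)+\frac34\int_0^sY\le D(0)+C\int_0^sD+C(\omega_R+R|I|).
\]
By Gronwall's inequality $\int_0^SY\to0$. This is the statement on rigid motion. In particular the mean of $J$ is $Bv+o(|I|)$, and \eqref{ohm} follows from $E=-J^\perp$.
\end{proof}

\subsection{Local equilibrium}

Fix $s\in(0,1]$, and write $\aav{\cdot}$ for the mean over the torus and the macroscopic time interval $[0,s]$. Put $\bw=\ell\,\p_tu$, $\bJ=\ell J$ and $\bbm=\ell m$. The next proposition is the precise form of \eqref{closure}.

\begin{proposition}\label{prop:equilibrium}
Consider solutions with $\ell\to\infty$, $I=\ell^{-1}\bI(y)$ and $H=H(y)$. Suppose that $\bI$ is bounded, that $H$ is bounded in $W^{1,\infty}$, and that $D(0)\to0$. Then $|\aav{G_0}|\le Cs+o(1)$ and
\begin{equation}\label{Qbound}
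\cQ:=\aav{|\bw|^2+\sigma|\bJ|^2}\le-\aav{(\nabla_yH+\bI^\perp)\cdot\bJ}+o(1)\le C+o(1).
\end{equation}
For vector fields $X(y)$ and matrix fields $M(y)$ that are bounded in $W^{1,\infty}$,
\begin{equation}\label{equilibrium}
\big|\aav{X\cdot(\bbm+H\bJ)}\big|+\big|\aav{M:(T-p(H)\,\id)}\big|\le C\sqrt s+o(1).
\end{equation}
The constants do not depend on $s$.
\end{proposition}

\begin{proof}
1. As in \eqref{firststep},
\[
\frac{dD}{ds}=-\av{|\bw|^2+\sigma|\bJ|^2+(\nabla_yH+\bI^\perp)\cdot\bJ}\le C.
\]
So $D\le Cs+o(1)$ on $[0,s]$. Then $\av e\lesssim1$ by \eqref{ebound}, and $D\ge-o(1)$ by \eqref{static}. Integrating the identity gives the first inequality in \eqref{Qbound}, and Cauchy-Schwarz gives the second. In particular $\aav g\lesssim1$. Hence Theorem~\ref{thm:slices} gives $\aav{\varphi G}\ge-o(1)$ for all $a_i,c_i$ and $\varphi\ge0$ that are bounded in $W^{1,\infty}$.

2. Use \eqref{tilt} with $v=0$, $a=\theta X$ and $\varphi=1$. We obtain
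\[
Cs+\theta\,\aav{X\cdot(\bbm+H\bJ)}+C\theta^2\ge-o(1).
\]
The choices $\theta=\pm\sqrt s$ give the first bound in \eqref{equilibrium}.

3. Take $Z_i=\p_i+\theta\sum_lM_{li}\p_l$, so that $F(Z_1,Z_2)=\det(\id+\theta M)\,h$. Since $\nabla_Au\otimes\nabla_Au+(h^2-Hh)\,\id=T-P\,\id+G_0\,\id$, we find
\[
G=(1+\theta\tr M)\,G_0+\theta M:(T-P\,\id)+O(\theta^2)(1+e).
\]
With $\varphi=1-\theta\tr M$ and $|\theta|$ small, this gives
\[
Cs+\theta\,\aav{M:(T-P\,\id)}+C\theta^2\ge-o(1).
\]
Take $\theta=\pm c\sqrt s$ with $c$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fick}]
1. Take $\ell=L$. Apply \eqref{static} at time zero with any Lipschitz function $H'$ in place of $H$, subtract $D(0)$, and pass to the limit. This gives
\[
\int_\T\big(p(H')-p(H)-B_0(H'-H)\big)\ge0.
\]
By approximation the same holds for bounded measurable $H'$, so $B_0\in\p p(H)$ almost everywhere. For almost every $y$ the Lipschitz function $p(H(\cdot))-B_0(y)H(\cdot)$ is then differentiable and minimal at $y$. Thus $\nabla(p(H))=B_0\nabla H$ almost everywhere.

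2. Let $\tilde X=X/H$. By \eqref{idmomentum} with $\sigma=1$ we have $\bbm=\dv_yT+h\bI^\perp$. So \eqref{equilibrium} gives, up to $O(\sqrt s)+o(1)$,
\[
\aav{X\cdot\bJ}=-\aav{\tilde X\cdot\bbm}=\int_\T p(H)\dv\tilde X-\aav{h\,\bI^\perp\cdot\tilde X}.
\]
By \eqref{idflux} and \eqref{Qbound}, the last mean equals $\int_\T B_0\bI^\perp\cdot\tilde X+O(s)+o(1)$. Integrate by parts and use Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ohm}\,\textup{(ii)}]
Take $\ell=1/|I|$ and $X=\bI^\perp$, a constant unit vector. We omit $o(1)$ terms. Then $\rho=-\aav{X\cdot\bJ}$, and $0\le\cQ\le\rho\le C$ by \eqref{Qbound}. So we may assume that $s$ is small. By Proposition~\ref{prop:equilibrium},
\[
\Gamma:=\aav{|X\cdot\nabla_Au|^2+h^2}=\aav{X\cdot TX+e}=HB+O(\sqrt s).
\]
Averaging \eqref{idmomentum} gives $B=\aav{(\bw,X\cdot\nabla_Au)-\sigma h\,X\cdot\bJ}$. By Cauchy-Schwarz, $B^2\le\max\{1,\sigma\}\,\Gamma\rho$, which is the lower bound. Next, \eqref{equilibrium} and Cauchy-Schwarz give
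\[
H\rho=\aav{X\cdot\bbm}+O(\sqrt s)\le\Big(\frac{\Gamma\rho}{\min\{1,\sigma\}}\Big)^{1/2}+O(\sqrt s).
\]
Dividing by $\sqrt\rho$, which is bounded below, yields the upper bound.
\end{proof}

\section{Hydrodynamic limit}\label{sec:hydro}

We now prove Theorem~\ref{thm:hydro}. Constants depend only on $\sigma$, $S$ and $K$.

\subsection{Assumptions and initial estimates}

We apply Section~\ref{sec:flux} with
\[
\ell=L,\qquad k=\frac\nu L,\qquad B=b\beta,\qquad H=\Lambda+B,\qquad P=\frac{B^2}2,\qquad v=k\bv.
\]
Then $\av{G_0}$ is the excess energy \eqref{excess}. The denominator in \eqref{MFE} is at least $\min\{1,\sigma/K\}$, so $\bv$ is bounded in $C^2$. Since
\[
\zeta=\Lambda+\sigma B=\frac b\nu(1-\nu+\sigma\nu\beta),
\]
equation \eqref{MFE} is equivalent to \eqref{darcy} together with
\begin{equation}\label{transport}
(\p_t+v\cdot\nabla)H=-B\dv v.
\end{equation}
We may take $\cM\lesssim(b+\Lambda)^2=e_\star/\nu$. Choose
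\[
R=(\nu L^2)^{1/3},\qquad\eta_\star=\delta+(\nu^2L)^{-1/3}.
\]
Then $(\nu R)^{-1/2}=R/(\nu L)=(\nu^2L)^{-1/3}$. By the hypotheses $R\ge4$, and $\eta_\star$ is as small as we wish. Proposition~\ref{prop:global}\,(i) shows that $(H,P)$ is $(R,\eta,\omega)$-admissible at every point, with
\begin{equation}\label{parameters}
\eta+\frac RL\lesssim\eta_\star,\qquad\omega+\frac{\cM R}L\lesssim\eta_\star e_\star.
\end{equation}
Let $\tD=D+C_0\delta e_\star$ as in Proposition~\ref{prop:global}\,(ii). By \eqref{coercive}, $|D|\lesssim\tD$.

\subsection{Growth of the excess energy}

\begin{proof}[Proof of \eqref{mainestimate}]
1. Insert \eqref{transport} into \eqref{evolution}. By \eqref{Tsplit},
\[
T-\big(P+B(h-B)\big)\,\id=T^0+\big(\tfrac12(h-B)^2-V\big)\,\id.
\]
Since $dt=\nu k^{-2}ds$, we obtain
\[
\frac{d\tD}{ds}=-\nu Y+T_1+T_2+T_3+T_4,
\]
where
\begin{align*}
T_1&=\nu k^{-1}\av{\bv\cdot(\hat m+H\hat J)},&
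T_2&=-\nu(\sigma-1)k^{-1}\av{(h-B)\,\bv\cdot\hat J},\\
T_3&=-\av{\big(\tfrac12(h-B)^2-V\big)\dv_y\bv},&
T_4&=-\av{T^0:\nabla_y\bv}.
\end{align*}

2. By Corollary~\ref{cor:current}, \eqref{parameters} and \eqref{coercive},
\[
\int_0^sT_1\le\frac\nu4\int_0^sY+C\int_0^s\tD+C\eta_\star e_\star.
\]
Young's inequality and \eqref{coercive} give
\[
T_2+T_3\le\frac\nu8Y+C\tD.
\]
For $T_4$ we use \eqref{stress}. By \eqref{idmomentum} and $k\le1$,
\[
|\dv T|\lesssim e+|\p_tu|^2+|J|^2+|I|^2\lesssim e+|\dot u|^2+|\hat J|^2+b^2.
\]
Since $k^2\le\nu$, it follows that $\delta\av{|\dv T|}\lesssim\tD+\delta\nu Y$. As $\delta$ is small and $1/L\le\eta_\star$,
\[
T_4\le\frac\nu8Y+C\tD+C\eta_\star e_\star.
\]

3. Adding these bounds gives
\[
\tD(s)+\frac\nu2\int_0^sY\le\tD(0)+C\int_0^s\tD+C\eta_\star e_\star.
\]
By Gronwall's inequality,
\begin{equation}\label{final}
\tD(s)+\nu\int_0^sY\lesssim|D(0)|+\eta_\star e_\star.
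\end{equation}
Note that
\[
\frac{\eta_\star e_\star}{b^2}=\frac{\eta_\star}\nu=\frac{\log\Lambda}\Lambda+\frac{\log\Lambda}b+\frac1{(\nu^5L)^{1/3}}.
\]
So \eqref{final} and \eqref{coercive} bound the first two terms in \eqref{mainestimate}. For the third term, $\mu-h=L^{-1}\curl_yj$ and $L^{-2}\av{|j|^2}\lesssim\tD+\eta_\star e_\star$. For the fourth term,
\[
\frac J{kb}-\beta\bv=\frac{\hat J}{kb}+\Big(\frac hb-\beta\Big)\bv.\qedhere
\]
\end{proof}

\subsection{Initial data and the limit}

\begin{proof}[End of the proof of Theorem~\ref{thm:hydro}]
We construct data with $h=b\beta(0,x/L)$ and $\av{e^0}\le\Lambda b+Cb$, so that $D(0)\le Cb$. If $\e^2b\ge1$, take $u=0$; then $e^0=1/(4\e^2)\le b/4$. Otherwise we use a standard cell construction.

1. Cut $\T_L$ into $\lfloor\sqrt n\rfloor$ horizontal strips, each carrying an integer number of flux quanta, these integers differing by at most one. Cut each strip into rectangles of flux $2\pi$. Since $b/K\le h\le Kb$, all sides are comparable to $b^{-1/2}$. In a rectangle $\Pi$ with center $x_\Pi$, solve
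\[
\Delta\gamma=2\pi\delta_{x_\Pi}-h
\]
with zero Neumann data. Reflection across the sides and interior estimates give $|\nabla(\gamma-\log|x-x_\Pi|)|\lesssim\sqrt b$. The field $\nabla^\perp\gamma$ has no tangential component on $\p\Pi$. Therefore its curl on the whole torus is $2\pi\sum_\Pi\delta_{x_\Pi}-h$.

2. Away from the centers, put $A=-\nabla^\perp\gamma$ and $u=\min\{1,|x-x_\Pi|/(c\e)\}$ in $\Pi$. Here $c$ is so small that the disc of radius $c\e$ about $x_\Pi$ lies in $\Pi$. Near each center, change the gauge by the polar angle. This defines a bundle of degree $n$, a bounded connection with curvature $h$, and a Lipschitz section. In each rectangle,
\[
\int_\Pi e^0\le\pi\log\frac1{\e\sqrt b}+C\le2\pi\Lambda+C.
\]
Summing over the $n$ rectangles gives $\av{e^0}\le\Lambda b+Cb$. Since $h$ is smooth, a Lipschitz change of gauge makes the connection smooth. Finally, approximate $u$ in $H^1$ by smooth sections with $|u|\le1$.
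\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
For $\bI=0$ the maximum principle keeps the solution of \eqref{MFE} between $\min\beta_0$ and $\max\beta_0$. The equation is therefore uniformly parabolic, uniformly in $\nu\in[0,1]$. By classical theory \cite{LSU} its solutions are global, have bounds in $C^3$ that are uniform in $\nu$, and depend continuously on $\nu$. Theorem~\ref{thm:hydro} then gives convergence on each interval $[0,S]$.

For later times let $D_1=\av e-\Lambda b-b^2/2$ be the excess energy relative to the constant field $b$. It is nonincreasing by \eqref{dissipation}, and
\[
D_1\le D+\tfrac12\av{(h-B)^2}+\av{(B-b)^2}.
\]
Hence $\limsup D_1(S)/b^2\le\|\beta(S)-1\|_{L^2}^2$. Applying \eqref{coercive} with the constant $B=b$, we get
\[
\limsup\ \sup_{s\ge S}\|h/b-1\|_{L^2}^2\le C\|\beta(S)-1\|_{L^2}^2
\]
with a universal $C$. By uniform parabolicity and Poincar\'e's inequality, $\beta(s)\to1$ in $L^2$ as $s\to\infty$. Letting $S\to\infty$ finishes the proof.
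\end{proof}

\end{document}
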